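\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\def\EE{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\R{{\mathbb R}}
\def\ind{{\mathbf 1}}
\def\cF{{\mathcal F}}
\def\cL{{\mathcal L}}
\def\cT{{\mathcal T}}
\def\bw{{\mathbf w}}
\def\bx{{\mathbf x}}
\def\by{{\mathbf y}}
\def\sM{{\mathsf M}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cl}{cl}
\def\dtv{d_{\mathrm{TV}}}

\title{The cavity method for spanning subgraphs\\ beyond negative association}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Salez proved that the cavity method counts the spanning subgraphs of locally tree-like graphs correctly when the local constraints have a negative association property. We replace this property by a covariance inequality which allows positive correlations and holds for every matroid. Under this inequality, the marginals, the energy, the free entropy and the maximum size converge to their cavity predictions, even though the limiting tree may carry a continuum of Gibbs measures. The inequality is optimal: for hereditary constraints with arbitrary edge weights, it is necessary both for uniqueness in the cavity equation and for convergence of the marginals. As an application, we extend the Karp--Sipser formula from matchings and $b$-matchings to arbitrary matroid constraints.
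\end{abstract}

\section{Introduction}

A \emph{network} is a simple graph $G=(V,E)$ in which each vertex $i$ carries a \emph{local measure} $\mu_i$, that is, a non-negative function on the subsets of the set $E_i$ of edges at $i$. When $G$ is finite, its partition function at \emph{activity} $t>0$ is
\[
Z(G;t)=\sum_{F\subseteq E}t^{|F|}\prod_{i\in V}\mu_i(F\cap E_i).
\]
Normalizing the summands defines the Gibbs law $\PP^t_G$ of a random spanning subgraph $\cF$. We write $U(G;t)=\EE^t_G|\cF|=t\frac{d}{dt}\log Z(G;t)$ for the \emph{energy}, and $M(G)$ for the largest size of a subgraph of positive weight.

The \emph{cavity method} predicts these quantities, for large locally tree-like graphs, from a fixed point equation for messages on the oriented edges. Salez \cite[Theorem 4]{salez} proved the prediction when the local measures are \emph{cavity-monotone}. This requires in particular that, under every external field, any two edges at a vertex be negatively correlated. The cavity operator is then monotone, and all boundary conditions on a tree lie between two extreme ones. Matchings and $b$-matchings are covered. But the hypothesis can fail for the constraint that $F\cap E_i$ be independent in a given matroid, and it already does so for linear independence over $\mathbb F_2$ \cite{seymourwelsh}.

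In this paper we show that the signs of the correlations play no role. For local measures with hereditary support, what matters is the inequality
\begin{equation}
\label{eq:BC}
\Var\Big(\sum_e v_e\ind_{(e\in\cF)}\Big)\ \le\ 2\sum_e v_e^2\,\Var\big(\ind_{(e\in\cF)}\big)
\end{equation}
for all real vectors $v$ and under all external fields. We call such measures \emph{Bethe-concave}. Our results are as follows.
\begin{enumerate}
\item \textbf{Scope.} Every cavity-monotone measure and every loopless matroid constraint is Bethe-concave (Lemma \ref{lm:examples}).
\item \textbf{Uniqueness.} The cavity equation has a unique solution on each finite Bethe-concave network (Theorem \ref{th:finite}). Under a moment condition, it has at most one \emph{invariant} solution on a unimodular one (Theorem \ref{th:unimodular}).
\item \textbf{Correctness.} The limits of \cite{salez} for $U$, $\log Z$ and $M$ hold for Bethe-concave networks converging locally to trees, and the Gibbs marginals converge too (Theorem \ref{th:main}, our main result).
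\item \textbf{Optimality.} If a hereditary measure violates (\ref{eq:BC}), then for suitable edge weights both uniqueness and convergence of the marginals fail (Theorem \ref{th:converse}).
\end{enumerate}
The new range is not one of Gibbs uniqueness. For a suitably weighted binary matroid, the cavity equation has a continuum of solutions on the regular tree (Proposition \ref{pr:S8}), so no argument that controls all boundary conditions can work. Instead, we let the Gibbs law choose its own boundary condition. This produces an invariant solution, which we identify using concavity and mass transport.

Let us describe what this gives when each $\mu_i$ is the indicator of the independent sets of a loopless matroid on $E_i$. Computing $M(G)$ is then the \emph{matchoid problem}, a common generalization of matching and matroid intersection. Let $\sM$ be a random finite loopless matroid whose ground set has mean size $c\in(0,\infty)$. The \emph{Galton--Watson network of $\sM$} is the unimodular Galton--Watson tree whose vertices carry copies of $\sM$, with ground elements assigned to incident edges at random (see Section \ref{sec:activity}). Let $\rho(s)$ be the expected rank of the set obtained by keeping each element of $\sM$ independently with probability $s$, and put $f=\rho'/c$.

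\begin{theorem}[Matroid constraints on locally tree-like graphs]
\label{th:KS}
Let $(G_n)$ be finite networks with loopless matroid constraints, such that $|E_n|=O(|V_n|)$ and the rank at a uniform vertex is uniformly integrable. Assume that they have a random weak limit $\cL$ concentrated on trees. Then $|V_n|^{-1}\log Z(G_n;t)$, for each $t>0$, and $|V_n|^{-1}M(G_n)$ converge to limits determined by $\cL$. If $\cL$ is the Galton--Watson network of $\sM$, then
\begin{equation}
\label{eq:KS}
\frac{M(G_n)}{|V_n|}\xrightarrow[n\to\infty]{}\frac12\min_{s\in[0,1]}\Big\{\rho(s)+\rho(f(s))-c\,s\,f(s)\Big\}.
\end{equation}
\end{theorem}

For matchings in Erd\H os--R\'enyi graphs, $\rho(s)=1-e^{-cs}$ and (\ref{eq:KS}) is the formula of Karp and Sipser \cite{karpsipser}. Uniform matroids give the formulae of \cite{BLS} and \cite[Theorem 1]{salez}. For a new example, give each half-edge of an Erd\H os--R\'enyi graph of mean degree $c$ an independent uniform non-zero vector of $\mathbb F_2^k$, and require the selected vectors to be linearly independent at each vertex. Then (\ref{eq:KS}) holds in probability, with $\rho(s)$ the mean dimension spanned by a Poisson$(cs)$ number of such vectors. When $k\ge4$, a positive fraction of these local measures are not cavity-monotone.

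Several earlier lines of work are related to ours. Leconte, Lelarge and Massouli\'e \cite{LLM} extended the monotone approach to edges with capacities. Dembo, Montanari and Sun \cite{DMS} proved the Bethe prediction for factor models under Gibbs uniqueness on the limiting tree, and beyond it for ferromagnetic models by monotonicity. They also gave a variational form of the prediction on unimodular trees. Montanari and Ren \cite{MR} obtained locality of Ising free energies under a spectral condition. For exchangeable log-concave local measures, spectral independence of the global law is known \cite{chengu,CCZ}, and Dong and Jain \cite{dongjain} gave optimal girth-dependent bounds for the Bethe permanent. For general matroids, there are now randomized algorithms that approximately count common bases \cite{openai,chenliu}. We know of no earlier proof of the cavity prediction for general matroid constraints, and of no earlier necessary and sufficient local condition.

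We borrow the following ideas. Cavity solutions are the critical points of the Bethe functional \cite{YFW}, whose Hessian can be written in terms of local covariances and whose strict concavity gives uniqueness on finite graphs \cite{WF}. Its concavity was proved for permanents by Vontobel \cite{vontobel}, and used for matchings by Lelarge \cite{lelarge}. Condition (\ref{eq:BC}) is a spectral independence bound \cite{ALO} imposed under all fields, as in \cite{AASV}, but here on the local measures only. We verify it using a theorem of Br\"and\'en and Huh \cite{BH}, applied to a matroid together with its dual as in \cite{AOV}. Finally, our extraction of messages from a Gibbs measure is an equivariant form of the fact that extremal Gibbs measures on trees are Markov chains \cite[Chapter 12]{georgii}; see \cite{CPS} for related results on random graphs.

Section \ref{sec:prelim} studies Bethe-concave measures, and Section \ref{sec:finite} treats finite networks. Section \ref{sec:infinite} contains the main result, and Section \ref{sec:activity} derives (\ref{eq:KS}). Optimality is proved in the Appendix.

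\section{Preliminaries}
\label{sec:prelim}

In this section $\mu$ is a measure on the subsets of a finite set $E$. We call it \emph{hereditary} if its support contains all sets of size at most one and is closed under taking subsets. Let $\rank(\mu)$ be the largest size of a set in the support, and let $A(\mu)$ be the ratio of the largest to the smallest non-zero value of $\mu$. For an \emph{external field} $\bw\in[0,\infty)^E$, write $\bw^F=\prod_{e\in F}w_e$ and
\[
Z_\mu(\bw)=\sum_F\mu(F)\bw^F,\qquad \PP^\bw_\mu(\cF=F)=\frac{\mu(F)\bw^F}{Z_\mu(\bw)},\qquad
\Gamma^e_\mu(\bw)=\frac{\sum_{F\not\ni e}\mu(F\cup e)\bw^F}{\sum_{F\not\ni e}\mu(F)\bw^F}.
\]
The \emph{cavity ratio} $\Gamma^e_\mu$ does not depend on $w_e$. For hereditary $\mu$ it is continuous, and
\begin{equation}
\label{eq:basic}
0<\Gamma^e_\mu(\bw)\le A(\mu),\qquad p_e:=\PP^\bw_\mu(e\in\cF)=\frac{w_e\Gamma^e_\mu(\bw)}{1+w_e\Gamma^e_\mu(\bw)}.
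\end{equation}
Let $C$ be the covariance matrix of $(\ind_{(e\in\cF)})_{e\in E}$ under $\PP^\bw_\mu$, and let $D=\diag(p_e(1-p_e))$ be its diagonal.

\begin{definition}[Bethe-concave measures]
The measure $\mu$ is Bethe-concave if it is hereditary and $C\preceq 2D$ for every $\bw\in(0,\infty)^E$. A network is Bethe-concave if all its local measures are.
\end{definition}

This property is clearly preserved when $\mu(F)$ is multiplied by $\bw^F$ with $\bw>0$. In the same notation, $\mu$ is cavity-monotone in the sense of \cite{salez} if $\mu(\emptyset)>0$ and, for all $\bw>0$, the matrix $C$ has non-positive off-diagonal entries and positive row sums.

We use one deep result \cite[Theorems 4.10 and 2.30]{BH}. For a matroid on $E$ with rank function $r$ and for $0<q\le1$, the polynomial $\sum_Fq^{-r(F)}\bw^Fw_0^{|E\setminus F|}$ is Lorentzian, hence log-concave on the positive orthant. In particular,
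\begin{equation}
\label{eq:BH}
\bw\mapsto\log\sum_{F\subseteq E}q^{-r(F)}\bw^F\quad\text{is concave on }(0,\infty)^E.
\end{equation}
Replacing $\bw$ by $q\bw$ and letting $q\to0$ shows that the generating polynomial of the independent sets is log-concave. This last fact was proved independently in \cite{ALOV}.

\begin{lemma}[Examples]
\label{lm:examples}
The following measures are Bethe-concave:
\begin{enumerate}
\item every cavity-monotone measure;
\item the measure $\mu(F)=q^{|F|-r(F)}$, for any matroid and any $0<q\le1$;
\item the indicator of the independent sets of any loopless matroid.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The support is closed under subsets by \cite[Remark 1]{salez}. Every element lies in some set of the support, since the row sums of $C$ are positive. So $\mu$ is hereditary. Moreover $\sum_{e'\neq e}|C_{ee'}|\le C_{ee}$, so $2D-C$ is diagonally dominant, hence positive semidefinite.

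2. We have $w_ew_{e'}\,\partial_e\partial_{e'}\log Z_\mu=C_{ee'}-p_e\ind_{(e=e')}$, so (\ref{eq:BH}) gives $C\preceq\diag(p_e)$. If $r^*$ is the rank function of the dual matroid, then $\mu(E\setminus F)=q^{|E|-r(E)}q^{-r^*(F)}$. The same argument therefore applies to $E\setminus\cF$, with fields $1/w_e$, and gives $C\preceq\diag(1-p_e)$. Split a vector $v$ as $v'+v''$, with $v'_e=(1-p_e)v_e$ and $v''_e=p_ev_e$. Then
\[
v^\top Cv\le2v'^\top Cv'+2v''^\top Cv''\le2\sum_ev_e^2\big(p_e(1-p_e)^2+(1-p_e)p_e^2\big)=2v^\top Dv.
\]

3. Let $q\to0$ in this inequality.
\end{proof}

Conversely, matroids are the only hard constraints that can occur.

\begin{lemma}[Supports]
\label{lm:matroid}
The support of a Bethe-concave measure is the family of independent sets of a matroid.
\end{lemma}

\begin{proof}
Let $I,J\in\supp\mu$ with $|I|<|J|$. We must augment $I$ by an element of $J\setminus I$.

Suppose first that $I\setminus J=\{e_1\}$ and $J\setminus I=\{e_2,e_3\}$, and that augmentation fails. Send the fields to $\infty$ on $I\cap J$ and to $0$ outside $I\cup J$. Then put the fields $\lambda^2,\lambda,\lambda$ on $e_1,e_2,e_3$ and let $\lambda\to\infty$. The limiting law charges exactly $I$ and $J$, so the three indicators have a common variance $\sigma^2>0$. With $v=(-1,1,1)$ on these elements and $0$ elsewhere, (\ref{eq:BC}) reads $9\sigma^2\le6\sigma^2$, which is false.

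The general case follows by the usual induction on $|I\setminus J|$, the case $I\subseteq J$ being trivial. Remove some $e_1\in I\setminus J$, augment twice from $J$ by the induction hypothesis, and apply the first case to $I$ and the resulting set.
\end{proof}

We now explain the terminology. Let $\mu$ be hereditary, and let $\Pi_\mu\subseteq\R^E$ be the convex hull of the indicator vectors of its support. This polytope has full dimension. For $p\in\Pi_\mu$, set
\[
S_\mu(p)=\max_\nu\sum_F\nu(F)\log\frac{\mu(F)}{\nu(F)},\qquad g_\mu(p)=S_\mu(p)-\frac12\sum_{e\in E}h(p_e).
\]
Here $\nu$ ranges over the laws on $\supp\mu$ with marginals $p$, and $h(u)=-u\log u-(1-u)\log(1-u)$. Both functions are continuous on $\Pi_\mu$.

For $\bw>0$, put $a_e=\log w_e$ and $b_e=\log\Gamma^e_\mu(\bw)$, so that $\log\frac{p_e}{1-p_e}=a_e+b_e$. By the standard duality for exponential families \cite[Chapter 3]{WJ}, the map $a\mapsto p$ is a real-analytic diffeomorphism from $\R^E$ onto the interior of $\Pi_\mu$, with Jacobian $C$. Moreover, $S_\mu(p)=\log Z_\mu(\bw)-a\cdot p$ and $\nabla S_\mu(p)=-a$. It follows that
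\begin{gather}
\label{eq:g}
g_\mu(p)=\log Z_\mu(\bw)+\frac12\sum_e\log(1-p_e)+\frac12\,p\cdot(b-a),\\
\label{eq:grad}
\nabla g_\mu(p)=\frac{b-a}2,\qquad\nabla^2g_\mu(p)=\frac12D^{-1}-C^{-1}.
\end{gather}
Thus a hereditary $\mu$ is Bethe-concave if and only if $g_\mu$ is concave. Strict concavity then comes for free.

\begin{lemma}[Strict concavity]
\label{lm:strict}
If $\mu$ is Bethe-concave, then $g_\mu$ is strictly concave in the interior of $\Pi_\mu$.
\end{lemma}

\begin{proof}
Otherwise $g_\mu$ is affine on a non-trivial segment of the interior. By analyticity, it is affine on the whole open chord containing this segment. The tangent hyperplane at one point of the chord lies above the graph of $g_\mu$ and touches it along the chord. Hence $\nabla g_\mu$ is constant on the chord.

By (\ref{eq:grad}), the field associated with a point $p$ of the chord is therefore $w_e=\kappa_e\sqrt{p_e/(1-p_e)}$, for some constants $\kappa_e>0$. Consequently there is $\delta>0$ such that, along the chord,
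\begin{equation}
\label{eq:sqrt}
\PP^\bw_\mu(\cF=F)\ \ge\ \delta\prod_{e\in F}\sqrt{p_e}\prod_{e\notin F}\sqrt{1-p_e}\qquad\text{for all }F\in\supp\mu.
\end{equation}
Let $p$ tend to an endpoint $p^*$ of the chord, and put $I=\{e:p^*_e=1\}$. Since $p^*\in\Pi_\mu$, heredity gives $I\in\supp\mu$. There are three cases.
\begin{itemize}
\item If $I$ contains some $e$, then (\ref{eq:sqrt}) with $F=I\setminus e$ gives $1-p_e\ge\delta'\sqrt{1-p_e}$ near $p^*$, with $\delta'>0$. This is impossible, as $0<1-p_e\to0$.
\item If $I=\emptyset$ and $p^*_e=0$ for some $e$, then $F=\{e\}$ gives $p_e\ge\delta'\sqrt{p_e}$, which is also impossible.
\item If $p^*\in(0,1)^E$, then $\bw$ converges in $(0,\infty)^E$, so $p^*$ is an interior point. This is again a contradiction.\qedhere
\end{itemize}
\end{proof}

The last lemma provides the integrability needed when degrees are unbounded.

\begin{lemma}[Logarithmic bound]
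\label{lm:log}
If $\mu$ is Bethe-concave, $\bw>0$ and $\pi\in\Pi_\mu$, then
\[
\sum_e\pi_e\,\big|\log\Gamma^e_\mu(\bw)\big|\le|E|\big(1+\log A(\mu)\big)+\sum_e\log(1+w_e).
\]
\end{lemma}

\begin{proof}
By linearity, we may assume that $\pi$ is the indicator of some $I\in\supp\mu$. Replacing $\mu$ by the indicator of its support changes each $\log\Gamma^e_\mu$ by at most $\log A(\mu)$. So we may assume that $\mu$ is this indicator. Then $\Gamma^e_\mu\le1$, and $\log Z_\mu$ is concave by Lemma \ref{lm:matroid} and (\ref{eq:BH}).

Let $p$ be the vector of marginals under $\bw$, and put $y_e=\ind_{(e\in I)}w_e/p_e$. By (\ref{eq:basic}), $y_e\ge1/\Gamma^e_\mu(\bw)$ for $e\in I$. Comparing $\log Z_\mu$ with its tangent at $\bw$ gives
\[
\sum_{e\in I}\log\frac1{\Gamma^e_\mu(\bw)}\le\log Z_\mu(\by)\le\log Z_\mu(\bw)+\sum_e\frac{p_e}{w_e}(y_e-w_e)\le\sum_e\log(1+w_e)+|I|.\qedhere
\]
\end{proof}

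\section{The cavity equation on finite networks}
\label{sec:finite}

A \emph{configuration} $\bx$ on a network consists of a message $x_{i\to j}\ge0$ for each oriented edge. We write $\partial i$ for the set of neighbours of $i$, and $\bx_{\to i}=(x_{j\to i})_{j\in\partial i}$, which we view as a field on $E_i$. The \emph{cavity equation} at activity $t$ is
\begin{equation}
\label{eq:cavity}
x_{i\to j}=t\,\Gamma^{ij}_{\mu_i}(\bx_{\to i})\qquad\text{for every oriented edge }i\to j.
\end{equation}
Assume that the network is Bethe-concave and locally finite, and put $A_i=A(\mu_i)$. By (\ref{eq:basic}), every solution satisfies $0<x_{i\to j}\le tA_i$. The predicted law of $\cF\cap E_i$ is $\PP^{\bx_{\to i}}_{\mu_i}$. Its marginals, and the \emph{Bethe free entropy} at $i$, are
\[
p_{ij}=\frac{x_{i\to j}x_{j\to i}}{t+x_{i\to j}x_{j\to i}},\qquad
\beta_i=\log Z_{\mu_i}(\bx_{\to i})-\frac12\sum_{j\in\partial i}\log\Big(1+\frac{x_{i\to j}x_{j\to i}}t\Big).
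\]

Given two solutions $\bx,\bx'$, with marginals $p,p'$, define
\[
\Delta(i,j)=(p_{ij}-p'_{ij})\log\frac{x_{i\to j}}{x'_{i\to j}}.
\]
The gradient of a strictly concave function is strictly monotone. Hence Lemma \ref{lm:strict} and (\ref{eq:grad}) give, at every vertex $i$,
\begin{equation}
\label{eq:flow}
\sum_{j\in\partial i}\Delta(i,j)\le\sum_{j\in\partial i}\Delta(j,i),\qquad\text{with equality only if }\bx_{\to i}=\bx'_{\to i}.
\end{equation}
This inequality is our substitute for monotonicity of the cavity operator.

\begin{theorem}[Uniqueness on finite networks]
\label{th:finite}
On a finite Bethe-concave network, the cavity equation has exactly one solution $\bx(t)$ for each $t>0$. Moreover,
\begin{equation}
\label{eq:betheint}
\sum_{i\in V}\beta_i(t)=\sum_{i\in V}\log\mu_i(\emptyset)+\int_0^t\sum_{e\in E}p_e(s)\,\frac{ds}s.
\end{equation}
\end{theorem}

\begin{proof}
Brouwer's theorem on $\prod_{i\to j}[0,tA_i]$ gives a solution. The two sides of (\ref{eq:flow}) have the same sum over $i$, which gives uniqueness.

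Now consider the concave function
\[
p\mapsto\sum_{i\in V}g_{\mu_i}(p|_{E_i})+\log t\sum_{e\in E}p_e
\]
on the open convex set of those $p\in\R^E$ for which each $p|_{E_i}$ is interior to $\Pi_{\mu_i}$. By (\ref{eq:grad}), its gradient vanishes at $p(t)$. By (\ref{eq:g}), its value there is $\sum_i\beta_i(t)$. So $\tau\mapsto\sum_i\beta_i(e^\tau)$ is a supremum of affine functions, and $\sum_ep_e(e^\tau)$ is a subgradient at $\tau$. Finally, $\beta_i(t)\to\log\mu_i(\emptyset)$ as $t\to0$, because $x_{i\to j}\le tA_i$. This proves (\ref{eq:betheint}).
\end{proof}

\section{The limit of infinite volume}
\label{sec:infinite}

\subsection{Random weak limits and invariant solutions}

We use the local topology of \cite{BS,AL} in the form given in \cite{salez}. Locally finite connected rooted networks converge if each ball around the root is eventually isomorphic to the limiting ball, in such a way that the local measures have the same supports and converging values. Bethe-concavity passes to such limits. Additional marks on vertices or oriented edges are required to converge as well. The \emph{random weak limit} of finite networks $G_n$ is the weak limit $\cL$ of the laws of $(G_n,\circ)$, where $\circ$ is a uniform vertex. We write $\cL[\cdot]$ for expectation.

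Every random weak limit, with or without marks, is \emph{unimodular} \cite{AL}: for all Borel $\chi\ge0$,
\begin{equation}
\label{eq:mtp}
\cL\Big[\sum_{i\in\partial\circ}\chi(G,\circ,i)\Big]=\cL\Big[\sum_{i\in\partial\circ}\chi(G,i,\circ)\Big].
\end{equation}
Under a unimodular law, a property that holds almost surely at the root holds almost surely at all vertices \cite[Lemma 2.3]{AL}. Unimodularity is preserved when we add i.i.d.\ marks, or marks that are Borel functions of the unrooted marked network.

\begin{definition}[Invariant solutions]
An invariant solution for $\cL$ at activity $t$ is a unimodular law of $(G,\circ,\bx)$ such that $(G,\circ)$ has law $\cL$ and $\bx$ almost surely solves (\ref{eq:cavity}).
\end{definition}

Note that the messages are allowed to involve randomness beyond that of $G$.

\subsection{Main result: the cavity method for Bethe-concave networks}

We shall use the moment condition
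\begin{equation}
\label{eq:moment}
\cL\big[\deg(\circ)\,(1+\log A_\circ)\big]<\infty.
\end{equation}
For matroid constraints, it only says that the mean degree is finite.

\begin{theorem}[Uniqueness on unimodular networks]
\label{th:unimodular}
Let $\cL$ be a unimodular law on Bethe-concave networks satisfying (\ref{eq:moment}). At each activity there is at most one invariant solution, and its message $x_{i\to j}$ is almost surely a Borel function of $(G,i,j)$.
\end{theorem}

\begin{proof}
Suppose first that $\bx,\bx'$ are solutions and that $(G,\circ,\bx,\bx')$ is unimodular. We have
\[
|\Delta(\circ,j)|\le(p_{\circ j}+p'_{\circ j})\Big(\big|\log\Gamma^{\circ j}_{\mu_\circ}(\bx_{\to\circ})\big|+\big|\log\Gamma^{\circ j}_{\mu_\circ}(\bx'_{\to\circ})\big|\Big).
\]
Four applications of Lemma \ref{lm:log} give
\[
\sum_{j\in\partial\circ}|\Delta(\circ,j)|\le4\deg(\circ)(1+\log A_\circ)+4\sum_{j\in\partial\circ}\log(1+tA_j).
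\]
By (\ref{eq:mtp}), the last sum has mean $\cL[\deg(\circ)\log(1+tA_\circ)]$, which is finite. We may therefore apply (\ref{eq:mtp}) to the positive and negative parts of $\Delta$ and subtract. This shows that the two sides of (\ref{eq:flow}) at the root have the same finite mean. Hence $\bx_{\to\circ}=\bx'_{\to\circ}$ almost surely, and so $\bx=\bx'$.

It remains to couple two arbitrary invariant solutions. Give the vertices i.i.d.\ uniform labels $\xi$, independent of everything else; this removes all automorphisms. Let $\kappa(G,\xi,\circ)$ and $\kappa'(G,\xi,\circ)$ be the conditional laws of the two configurations given the labelled rooted network. Identity (\ref{eq:mtp}) says that a certain finite measure on networks with two adjacent roots is invariant under exchanging the roots. This holds both with and without the messages. By uniqueness of disintegration, almost surely $\kappa(G,\xi,\circ)=\kappa(G,\xi,i)$ for all $i\in\partial\circ$, and likewise for $\kappa'$.

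Sampling $(\bx,\bx')$ from $\kappa\otimes\kappa'$ therefore yields a unimodular law. By the first step, $\kappa$ and $\kappa'$ are almost surely the same Dirac mass. So the two solutions coincide, and $x_{i\to j}$ is a function of $(G,\xi,i,j)$. Since the labels were drawn independently of the messages, we can average this function over $\xi$.
\end{proof}

\begin{theorem}[Asymptotic correctness of the cavity method]
\label{th:main}
Let $(G_n)$ be finite Bethe-concave networks whose random weak limit $\cL$ is concentrated on trees and satisfies (\ref{eq:moment}). Let $t>0$, and let $\bx^n(t)$ solve the cavity equation on $G_n$.
\begin{enumerate}
\item There is a unique invariant solution $\bx(t)$ for $\cL$. It is the random weak limit of $(G_n,\bx^n(t))$, and
\begin{equation}
\label{eq:marginals}
\frac1{|V_n|}\sum_{i\in V_n}\dtv\Big(\PP^t_{G_n}(\cF\cap E_i=\cdot\,),\ \PP_{\mu_i}^{\bx^n_{\to i}(t)}\Big)\xrightarrow[n\to\infty]{}0.
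\end{equation}
\item If in addition the rank at a uniform vertex is uniformly integrable, then
\begin{equation}
\label{eq:energy}
\frac{U(G_n;t)}{|V_n|}\xrightarrow[n\to\infty]{}u(\cL;t):=\frac12\cL\Big[\sum_{i\in\partial\circ}p_{\circ i}(t)\Big].
\end{equation}
\item If moreover $|E_n|=O(|V_n|)$ and the non-zero values of the local measures lie in a fixed compact subset of $(0,\infty)$, then
\begin{align}
\label{eq:free}
\frac{\log Z(G_n;t)}{|V_n|}&\xrightarrow[n\to\infty]{}\cL[\beta_\circ(t)]=\cL[\log\mu_\circ(\emptyset)]+\int_0^tu(\cL;s)\frac{ds}s,\\
\label{eq:rank}
\frac{M(G_n)}{|V_n|}&\xrightarrow[n\to\infty]{}m(\cL):=\lim_{t\to\infty}\frac{\cL[\beta_\circ(t)]}{\log t}=\lim_{t\to\infty}u(\cL;t).
\end{align}
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with the cavity-monotone case]
The assumptions of part 3 imply (\ref{eq:moment}), by Fatou's lemma. So (\ref{eq:free}) and (\ref{eq:rank}) hold under exactly the hypotheses of \cite[Theorem 4]{salez}, with ``cavity-monotone'' weakened to ``Bethe-concave''. For the energy alone, \cite{salez} does not need (\ref{eq:moment}). We use that condition only through Theorem \ref{th:unimodular}, which can be replaced by \cite[Theorem 3]{salez} in the cavity-monotone case. Unlike \cite{salez}, we do not assert that iterating (\ref{eq:cavity}) leads to $\bx(t)$ from every initial configuration. On infinite trees this is false, by Proposition \ref{pr:S8}.
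\end{remark}

\subsection{Proof of the main result}

Let $F$ be a spanning subgraph with $\mu_i(F\cap E_i)>0$ for all $i$. Define configurations $\by^1,\by^2,\ldots$, depending on $F$, by
\begin{equation}
\label{eq:y}
y^1_{i\to j}=t\,\frac{\mu_i\big((F\cap E_i)\cup ij\big)}{\mu_i\big((F\cap E_i)\setminus ij\big)},\qquad y^{R+1}_{i\to j}=t\,\Gamma^{ij}_{\mu_i}(\by^R_{\to i}).
\end{equation}
By heredity they are well defined, and $0\le y^R_{i\to j}\le tA_i$.

Let $B_R$ be the set of edges with an endpoint at distance less than $R$ from $\circ$. If $B_R$ is acyclic, then $\by^R_{\to\circ}$ depends on $F$ only through $F\setminus B_R$. If moreover $G$ is finite, then, taking $F=\cF$,
\begin{equation}
\label{eq:DLR}
\PP^t_G\big(\cF\cap E_\circ=\cdot\ \big|\ \cF\setminus B_R\big)=\PP_{\mu_\circ}^{\by^R_{\to\circ}}.
\end{equation}
This is the usual tree recursion \cite[Lemma 3]{salez}. Indeed, given $\cF\setminus B_R$, each vertex at distance $R$ imposes the field $y^1$ on its only edge in $B_R$. Summing out one generation of edges then replaces $y^k$ by $y^{k+1}$.

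\begin{lemma}[The Gibbs law produces an invariant solution]
\label{lm:tail}
Let $(T,\circ,\cF)$ be a subsequential limit in law of $(G_n,\circ,\cF_n)$, where $\circ$ is uniform and $\cF_n$ is independent of $\circ$ with law $\PP^t_{G_n}$. Then the configurations $\by^R$ built from $\cF$ converge almost surely, on every oriented edge, to a solution $\by$ of the cavity equation on $T$.
\end{lemma}

\begin{proof}
Add i.i.d.\ uniform vertex labels, and use them to order the edges at $\circ$. Let $\cT_R$ be the $\sigma$-field generated by the labelled rooted network and by $\cF\setminus B_R$.

Test (\ref{eq:DLR}) on $G_n$ against a bounded continuous function of these data that depends only on a finite ball. All the functions involved are local, bounded and almost surely continuous, and $B_R$ is acyclic with probability tending to one. Passing to the limit and using a monotone class argument, we get
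\[
\PP(\cF\cap E_\circ=\cdot\mid\cT_R)=\PP_{\mu_\circ}^{\by^R_{\to\circ}}\qquad\text{almost surely}.
\]
The $\sigma$-fields $\cT_R$ decrease, so these laws converge almost surely, by the backward martingale theorem. Their mass at $\emptyset$ stays bounded away from zero, since $y^R_{i\to\circ}\le tA_i$. Hence
\[
y^R_{i\to\circ}=\frac{\mu_\circ(\emptyset)}{\mu_\circ(\{i\circ\})}\cdot\frac{\PP(\cF\cap E_\circ=\{i\circ\}\mid\cT_R)}{\PP(\cF\cap E_\circ=\emptyset\mid\cT_R)}
\]
converges almost surely for each $i\in\partial\circ$. Definition (\ref{eq:y}) does not involve the root, so unimodularity extends the convergence to all oriented edges. The limit solves (\ref{eq:cavity}), by continuity of the cavity ratios.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
\emph{Part 1.} The laws of $(G_n,\circ,\bx^n,\cF_n)$ are tight, because $x^n_{i\to j}\le tA_i$. Consider any subsequence along which they converge, say to $(T,\circ,\bx,\cF)$. Then $\bx$ is an invariant solution. Theorem \ref{th:unimodular} shows that it is the only one, so $(G_n,\circ,\bx^n)$ converges along the full sequence.

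The solution $\by$ of Lemma \ref{lm:tail} is a Borel function of $(T,\cF)$, so it is invariant too. By Theorem \ref{th:unimodular}, $\by=\bx$ almost surely.

Now fix $R$. By (\ref{eq:DLR}), whenever $B_R$ is acyclic, the true law of $\cF_n\cap E_\circ$ is the average of $\PP_{\mu_\circ}^{\by^R_{\to\circ}}$ over $\cF_n$. By convexity of $\dtv$, the upper limit of the left side of (\ref{eq:marginals}) along our subsequence is at most
\[
\EE\Big[\dtv\big(\PP_{\mu_\circ}^{\by^R_{\to\circ}},\PP_{\mu_\circ}^{\bx_{\to\circ}}\big)\Big],
\]
computed on $T$. This tends to zero as $R\to\infty$, which proves (\ref{eq:marginals}).

\emph{Part 2.} We have $U(G_n;t)=\frac12\sum_i\EE^t_{G_n}|\cF\cap E_i|$. The $i$-th expectation differs from $\sum_{j\in\partial i}p^n_{ij}$ by at most $\rank(\mu_i)$ times the $i$-th term of (\ref{eq:marginals}). Also, $\sum_{j\in\partial i}p^n_{ij}\le\rank(\mu_i)$. By uniform integrability and part 1, both $U(G_n;t)/|V_n|$ and $\sum_ep^n_e(t)/|V_n|$ tend to $u(\cL;t)$.

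\emph{Part 3.} Let $A$ be a common bound for the $A_i$. Conditioning on all other edges gives
\begin{equation}
\label{eq:small}
\PP^s_{G_n}(e\in\cF)\le sA^2,
\end{equation}
and the bound on the messages gives $p^n_e(s)\le sA^2$. Dominated convergence therefore applies to (\ref{eq:betheint}) and to the identity
\[
\log Z(G_n;t)=\sum_i\log\mu_i(\emptyset)+\int_0^tU(G_n;s)\frac{ds}s.
\]
It shows that $|V_n|^{-1}\log Z(G_n;t)$ and $|V_n|^{-1}\sum_i\beta^n_i(t)$ both tend to the last expression in (\ref{eq:free}).

To identify this limit with $\cL[\beta_\circ(t)]$, we check that $\beta^n_\circ(t)$ is uniformly integrable. Consider a vertex $i$ of degree $d$ and rank $r$, and let $0<\varepsilon<1$. Then
\[
\sum_{F\subseteq E_i,\,|F|\le r}(tA)^{|F|}\le\Big(1+\frac{tA}\varepsilon\Big)^r(1+\varepsilon)^d,\qquad
\sum_{j\in\partial i}\frac{x^n_{i\to j}x^n_{j\to i}}t\le(1+tA^2)\sum_{j\in\partial i}p^n_{ij}\le(1+tA^2)r.
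\]
Thus $|\beta^n_i(t)|\le K_\varepsilon(1+r)+\varepsilon d$, with $K_\varepsilon$ independent of $n$ and $i$. This suffices, since the rank is uniformly integrable, the mean degree is bounded and $\varepsilon$ is arbitrary.

Finally, there are at most $2^{|E_n|}$ subgraphs, and each non-zero product of local weights is $e^{O(|V_n|)}$. So there is a constant $K$ such that, for all $n$ and all $t\ge1$,
\[
\big|\log Z(G_n;t)-M(G_n)\log t\big|\le K|V_n|.
\]
Divide by $|V_n|\log t$, let $n\to\infty$, and then let $t\to\infty$. This gives the convergence in (\ref{eq:rank}). The last equality there follows from (\ref{eq:free}), because $u(\cL;\cdot)$ is non-decreasing, as a limit of non-decreasing functions.
\end{proof}

\section{The limit of infinite activity}
\label{sec:activity}

The first assertion of Theorem \ref{th:KS} follows from Lemma \ref{lm:examples} and Theorem \ref{th:main}. We now prove (\ref{eq:KS}).

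Write $E(\sM)$, $r$ and $\cl$ for the ground set, rank function and closure of a matroid $\sM$. Define the size-biased pair $(\widehat\sM,\hat e)$ by
\[
\EE\big[\chi(\widehat\sM,\hat e)\big]=\frac1c\,\EE\Big[\sum_{e\in E(\sM)}\chi(\sM,e)\Big].
\]
In the Galton--Watson network $\cL$, the root carries $\sM$ and has one child per element. Every other vertex carries an independent copy of $(\widehat\sM,\hat e)$. The element $\hat e$ is the edge to its parent, and each remaining element leads to a child.

Differentiating the expected rank shows that
\begin{equation}
\label{eq:f}
f(s)=\PP\big(\hat e\notin\cl(J_s)\big),
\end{equation}
where $J_s$ contains each element of $E(\widehat\sM)\setminus\hat e$ independently with probability $s$. So $f\colon[0,1]\to[0,1]$ is continuous and non-increasing, and $\rho$ is concave. We must show that $m(\cL)=\min H$, where
\[
H(s)=\tfrac12\big(\rho(s)+\rho(f(s))-csf(s)\big).
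\]
The concave function $s'\mapsto\rho(s')-cs'f(s)$ is maximal at $s'=s$. Comparing with its value at $s'=f(f(s))$ gives
\begin{equation}
\label{eq:Hdec}
H(f(s))\le H(s).
\end{equation}

\subsection{The upper bound}

For a subset $J$ of a matroid, let $J^*=\{e:e\notin\cl(J\setminus e)\}$. Then $J\cap J^*$ is the set of coloops of the restriction to $J$, so $r(J\setminus J^*)=r(J)-|J\cap J^*|$. Also $1+\ind_J-\ind_{J^*}=\ind_{\cl(J)}+\ind_{J\setminus J^*}$. Hence every independent set $I$ satisfies
\begin{equation}
\label{eq:dual}
\sum_{e\in I}\big(1+\ind_J(e)-\ind_{J^*}(e)\big)\le2r(J)-|J\cap J^*|.
\end{equation}

Fix $s\in[0,1]$, and put i.i.d.\ Bernoulli$(s)$ variables $z^0_{i\to j}$ on the oriented edges of $G_n$. Using the matroid at $i$, define inductively
\[
J_{i,k}=\{ij\in E_i:z^k_{j\to i}=1\},\qquad z^{k+1}_{i\to j}=\ind_{(ij\in J_{i,k}^*)}.
\]
Let $F$ be a feasible subgraph of size $M(G_n)$. Apply (\ref{eq:dual}) with $I=F\cap E_i$ and $J=J_{i,k}$, and sum over $i\in V_n$ and $0\le k<N$. On the left, the contribution of an edge $ij\in F$ telescopes to
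\[
2N+z^0_{i\to j}+z^0_{j\to i}-z^N_{i\to j}-z^N_{j\to i}\ \ge\ 2N-2.
\]
Therefore
\[
(N-1)M(G_n)\le\sum_{i\in V_n}\sum_{k<N}\Big(r_i(J_{i,k})-\tfrac12|J_{i,k}\cap J^*_{i,k}|\Big).
\]
After averaging over $z^0$, each summand is a local function of $(G_n,i)$ with values in $[0,\rank(\mu_i)]$. So we may divide by $|V_n|$ and pass to the limit.

Let $s_0=s$ and $s_{k+1}=f(s_k)$. Under $\cL$, by (\ref{eq:f}) and induction, the variables $z^k_{j\to\circ}$ are i.i.d.\ Bernoulli$(s_k)$ given the matroid at the root. Thus
\[
(N-1)\,m(\cL)\le\sum_{k<N}\Big(\rho(s_k)-\frac c2s_ks_{k+1}\Big)=\sum_{k<N}H(s_k)+\frac{\rho(s_0)-\rho(s_N)}2\le NH(s)+\frac c2,
\]
where the last step uses (\ref{eq:Hdec}). Letting $N\to\infty$ gives $m(\cL)\le H(s)$.

\subsection{The lower bound}

Fix $t>1$. Given a law $Q$ on $[0,t]$, let $\Theta_t(Q)$ be the law of $t\,\Gamma^{\hat e}_{\widehat\sM}(X_e:e\ne\hat e)$, where the $X_e$ are i.i.d.\ with law $Q$. The map $\Theta_t$ is weakly continuous, so it has a fixed point $Q_t$ by the Schauder--Tychonoff theorem.

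We turn $Q_t$ into an invariant solution by the construction of \cite{aldous}. Kolmogorov's theorem provides messages directed towards the root which satisfy (\ref{eq:cavity}), and such that those sent by generation $k$ are i.i.d.\ with law $Q_t$ given the matroids of the earlier generations. Equation (\ref{eq:cavity}) then determines the messages directed away from the root. Bias this law by the degree of the root and choose a uniform edge at the root. The two sides of this edge, with their messages directed towards it, are independent and identically distributed, and they determine all other messages. This symmetry is exactly (\ref{eq:mtp}).

By uniqueness, we have constructed $\bx(t)$. Hence
\begin{equation}
\label{eq:RS}
\cL[\beta_\circ(t)]=\EE\big[\log Z_\sM(X_e:e\in E(\sM))\big]-\frac c2\,\EE\Big[\log\Big(1+\frac{XX'}t\Big)\Big],
\end{equation}
where $X,X'$ and the $X_e$ are i.i.d.\ with law $Q_t$.

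We now pass to the scale $Y=\log^+X/\log t\in[0,1]$. For any matroid, the greedy algorithm gives
\[
W_\sM(\by):=\max_{I\text{ independent}}\ \sum_{e\in I}y_e=\int_0^1r(\{e:y_e>\tau\})\,d\tau\qquad(0\le y_e\le1).
\]
Comparing each sum with its largest term, and using heredity, we get
\begin{equation}
\label{eq:trop}
\begin{gathered}
0\le\log Z_\sM\big((X_e)_e\big)-W_\sM\big((Y_e)_e\big)\log t\le|E(\sM)|\log2,\\
0\le\log(1+XX'/t)-(Y+Y'-1)^+\log t\le\log2.
\end{gathered}
\end{equation}
Let $t\to\infty$ along a sequence for which the law of $Y$ converges. From now on, $Y,Y'$ and the $Y_e$ are i.i.d.\ with the limiting law.

In terms of contraction and deletion, $\Gamma^e_\sM=Z_{\sM/e}/Z_{\sM\setminus e}$. So the fixed point equation and (\ref{eq:trop}) show that $Y$ has the same law as
\[
\widetilde Y:=1+W_{\widehat\sM/\hat e}\big((Y_e)_e\big)-W_{\widehat\sM\setminus\hat e}\big((Y_e)_e\big)=\int_0^1\ind\big(\hat e\notin\cl\{e\ne\hat e:Y_e>\tau\}\big)\,d\tau.
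\]
The integrand is non-decreasing in $\tau$. It therefore equals $1$ at $\tau$ if $\widetilde Y>1-\tau$, and only if $\widetilde Y\ge1-\tau$. Putting $s(\tau)=\PP(Y>\tau)$ and using (\ref{eq:f}), we obtain
\[
\PP(Y>1-\tau)\le f(s(\tau))\le\PP(Y\ge1-\tau).
\]
Thus $s(1-\tau)=f(s(\tau))$ for all but countably many $\tau$. By (\ref{eq:rank}), (\ref{eq:RS}) and (\ref{eq:trop}),
\begin{align*}
m(\cL)&=\EE\big[W_\sM\big((Y_e)_e\big)\big]-\frac c2\,\EE\big[(Y+Y'-1)^+\big]\\
&=\int_0^1\Big(\rho(s(\tau))-\frac c2\,s(\tau)s(1-\tau)\Big)d\tau\ =\ \int_0^1H(s(\tau))\,d\tau\ \ge\ \min H.
\end{align*}
The last equality uses the symmetry $\tau\mapsto1-\tau$. This completes the proof of Theorem \ref{th:KS}.\qed

\section*{Appendix: optimality of the hypothesis}

Let $\mu$ be a hereditary measure on $\{1,\ldots,d\}$. For $\theta\in\R^d$, put $\mu^\theta(F)=\mu(F)\exp(\sum_{e\in F}\theta_e)$. A \emph{coloured graph} is a $d$-regular graph $G$ with a proper edge colouring by $\{1,\ldots,d\}$. Let $G^\theta$ be the network with $\mu^\theta$ at every vertex. For finite $G$, set
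\[
\psi_G(\theta)=|V|^{-1}\log Z(G^\theta;1).
\]
This function is convex, and $\partial_e\psi_G(\theta)$ is the expected proportion of the edges of colour $e$ that lie in $\cF$. A sequence of finite coloured graphs is \emph{tree-like} if its random weak limit is the $d$-regular tree.

\begin{theorem}[Characterization]
\label{th:converse}
For a hereditary measure $\mu$, the following are equivalent.
\begin{enumerate}
\item $\mu$ is Bethe-concave.
\item For every $\theta$ and every finite coloured graph $G$, the cavity equation on $G^\theta$ at activity $1$ has a unique solution.
\item For every convergent sequence $(\theta_n)$ and every tree-like sequence $(G_n)$, the proportions $\nabla\psi_{G_n}(\theta_n)$ converge.
\end{enumerate}
\end{theorem}

\begin{proof}
Note that $g_{\mu^\theta}(p)=g_\mu(p)+\theta\cdot p$. Let $\psi(\theta)$ be the maximum of this function on $\Pi_\mu$.

\emph{Maximizers give solutions.} We first show that no boundary point $p$ is a maximizer. Let $\nu$ attain $S_\mu(p)$.
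\begin{itemize}
\item If some $p_e=1$, delete $e$ from the random set with probability $\varepsilon$.
\item Otherwise, if some $p_e=0$, replace $\nu$ by $(1-\varepsilon)\nu+\varepsilon\delta_{\{e\}}$.
\item Otherwise, replace $\nu$ by $(1-\varepsilon)\nu+\varepsilon\delta_F$, where $F\in\supp\mu$ and $\nu(F)=0$. Such an $F$ exists because $p$ is on the boundary.
\end{itemize}
In each case $S_\mu$ increases by at least $h(\varepsilon)-O(\varepsilon)$, while $\frac12\sum_eh(p_e)$ increases by at most $\frac12h(\varepsilon)+O(\varepsilon)$. So $g_{\mu^\theta}$ increases for small $\varepsilon$.

Every maximizer $p$ is thus a critical point. By (\ref{eq:grad}), its field $\bw$ for $\mu^\theta$ satisfies $w_e=\Gamma^e_{\mu^\theta}(\bw)$. Sending $w_e$ in both directions along each edge of colour $e$ solves the cavity equation on any $G^\theta$, with marginals $p$.

\emph{1 implies 2 and 3.} Statement 2 is Theorem \ref{th:finite}. By Lemma \ref{lm:strict}, the maximizer is unique, hence continuous in $\theta$. Statement 3 now follows from (\ref{eq:marginals}).

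\emph{2 implies 1.} Suppose that $g_\mu$ is not concave. Then its least concave majorant $\bar g$ satisfies $\bar g(p^0)>g_\mu(p^0)$ at some interior point $p^0$. Let $-\theta^*$ be a supergradient of $\bar g$ at $p^0$. By compactness, $(p^0,\bar g(p^0))$ is a convex combination, with positive coefficients, of points $(p,g_\mu(p))$. These points $p$ all maximize $g_{\mu^{\theta^*}}$, and they are not all equal. So there are two maximizers $p\ne p'$ at $\theta^*$, and hence two solutions.

\emph{3 implies 1.} Assume 3. By interleaving sequences, the limit of $\nabla\psi_{G_n}(\theta)$ does not depend on the tree-like sequence. With $\ind$ the all-ones vector,
\[
\psi_G(\theta)=\log\mu(\emptyset)+\int_0^\infty\ind\cdot\nabla\psi_G(\theta-s\ind)\,ds,
\]
and by (\ref{eq:small}) the integrand is $O(e^{-2s})$ uniformly in $G$. So $\psi_{G_n}(\theta)$ also has a limit $\widetilde\psi(\theta)$ that does not depend on the sequence. We show that $\widetilde\psi=\psi$, using a first moment computation for graph covers (compare \cite{covers}) and the standard planting argument.

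Join two sets of $n$ vertices by $d$ independent uniform perfect matchings, one for each colour. Consider an assignment of a set $F_i\in\supp\mu$ to each vertex. It can come from a spanning subgraph only if each colour $e$ occurs the same number of times on both sides, say $np_e$. It then does so with probability $\prod_e\binom n{np_e}^{-1}$. There are polynomially many possible empirical laws on each side, so Stirling's formula gives
\[
\EE\big[Z(G^\theta;1)\big]=\exp\Big(n\max_{p\in\Pi_\mu}\Big\{2S_\mu(p)+2\theta\cdot p-\sum_eh(p_e)\Big\}+o(n)\Big)=e^{2n\psi(\theta)+o(n)}.
\]
By Markov's inequality, $\psi_G(\theta)\le\psi(\theta)+o(1)$ with high probability.

Next, let $p$ be a maximizer at $\theta$, and choose empirical laws $\nu_n$ converging to the law that attains $S_\mu(p)$. Let $Z'$ be the contribution to $Z(G^\theta;1)$ of the assignments with empirical law $\nu_n$ on both sides. Again $\EE[Z']=e^{2n\psi(\theta)+o(n)}$. Under the law of $G$ biased by $Z'$, the event $Z'\le\EE[Z']/n$ has probability at most $1/n$. So under the biased law, $\psi_G(\theta)\ge\psi(\theta)-o(1)$ with high probability. The biased graph is obtained by first drawing the assignment and then, for each colour $e$, matching uniformly among the vertices with $e\in F_i$ and among those with $e\notin F_i$. These classes have linear size, since $p$ is interior.

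Under either law, each step in the exploration of a fixed-radius ball closes a cycle with probability $O(1/n)$. So we can select two deterministic tree-like sequences of multigraphs, one satisfying each bound. Their $o(n)$ repeated edges can be removed by switching each with a distant edge of the same colour. A switch changes $\log Z$ by $O(1)$, because deleting an edge divides $Z$ by a factor in $[1,1+A(\mu^\theta)^2]$. This proves $\widetilde\psi=\psi$.

Suppose now that 1 fails. Take $\theta^*$ and two maximizers $p,p'$ as above, say with $p_e<p'_e$, and let $(G_n)$ be tree-like. For each $\delta>0$, convexity gives
\[
\liminf_{n\to\infty}\partial_e\psi_{G_n}(\theta^*+\delta\ind_e)\ge\frac{\psi(\theta^*+\delta\ind_e)-\psi(\theta^*)}\delta\ge p'_e,
\]
and similarly $\limsup_n\partial_e\psi_{G_n}(\theta^*-\delta\ind_e)\le p_e$. If $\delta_n\to0$ slowly enough, the sequence $\theta_n=\theta^*+(-1)^n\delta_n\ind_e$ contradicts 3.
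\end{proof}

We finally show that invariance cannot be dropped from Theorem \ref{th:unimodular}. Seymour and Welsh \cite{seymourwelsh} found a binary matroid $S_8$ of rank $4$ on eight elements, without loops or coloops, in which two elements are strictly positively correlated under the uniform law on bases.

\begin{proposition}[Failure of Gibbs uniqueness]
\label{pr:S8}
Let $\mu$ be the indicator of the independent sets of $S_8$, and let $T$ be the coloured $8$-regular tree. For some $\theta$, the cavity equation on the Bethe-concave network $T^\theta$ at activity $1$ has a continuum of solutions, with distinct predicted laws at the root.
\end{proposition}

\begin{proof}
Under the uniform law on bases, $|\cF|$ is constant, so $\sum_{e\ne e'}C_{ee'}=-\sum_eC_{ee}$. One term on the left is positive, hence $\sum_{e\ne e'}|C_{ee'}|>\sum_eC_{ee}$. This strict inequality persists under $\PP^\bw_\mu$ for a large constant field $\bw$. Fix such a field, and let $a,b$ be as in Section \ref{sec:prelim}.

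Let $N_{ee'}=|\partial b_e/\partial a_{e'}|$. This equals $|C_{ee'}|/C_{ee}$ for $e\ne e'$, and $0$ for $e=e'$. The matrix $D^{1/2}ND^{-1/2}$ is symmetric, and its Rayleigh quotient at $D^{1/2}\ind$ exceeds $1$. By the Perron--Frobenius theorem, $Nv=\lambda v$ for some $\lambda>1$ and some non-zero $v\ge0$.

Take $\theta=(a-b)/2$ and $w^*_e=\exp((a_e+b_e)/2)$, so that $\Gamma^e_{\mu^\theta}(\bw^*)=w^*_e$. Let $I_e$ be the interval of those $x>0$ with $|\log(x/w^*_e)|\le\varepsilon v_e$. For small $\varepsilon$, a first-order expansion and the intermediate value theorem give
\[
\Gamma^e_{\mu^\theta}\Big(\prod_{e'\ne e}I_{e'}\Big)\supseteq I_e\qquad\text{for every }e.
\]
So we may choose the messages entering the root arbitrarily in $\prod_eI_e$, and then choose preimages in the same intervals, one generation after another. The messages directed away from the root are then defined by (\ref{eq:cavity}). Distinct fields at the root give distinct laws.
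\end{proof}

Each solution on a tree defines a Gibbs measure with the predicted marginals, since (\ref{eq:cavity}) is the consistency condition for the corresponding laws on finite balls. The network $T^\theta$ thus carries a continuum of Gibbs measures, and yet Theorem \ref{th:main} applies to every tree-like sequence $(G_n^\theta)$.

\end{document}
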